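# A short proof of the Dogon–Vigdorovich theorem on stability and hyperlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a flexibly Hilbert–Schmidt stable group with property (T;FD). Dogon and Vigdorovich proved that if some central extension of $\Gamma$ by $\mathbb Z$ has finite abelianization, then $\Gamma$ has a non-hyperlinear finite central extension. We give a short proof in which their rigidity theory for asymptotic representations is replaced by one scalar inequality, applied to one positive definite function. The proof uses only linear algebra, elementary Hilbert space theory and the GNS construction. It also works under the weaker hypothesis of very flexible stability.

## 1. Introduction

All groups are countable. Let $\tau$ be the normalized trace on $M_d(\mathbb C)$, and put $\|a\|_2=\tau(a^*a)^{1/2}$. An *asymptotic representation* of a group $\Gamma$ is a sequence of maps $\pi_n:\Gamma\to U(d_n)$ with $\|\pi_n(gh)-\pi_n(g)\pi_n(h)\|_2\to0$ for all $g,h$.

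- $\Gamma$ is *hyperlinear* if it has an asymptotic representation with $\|\pi_n(g)-\pi_n(h)\|_2\to\sqrt2$ whenever $g\ne h$.
- $\Gamma$ is *flexibly (Hilbert–Schmidt) stable* if for every asymptotic representation $\pi_n$ there are representations $\rho_n:\Gamma\to U(D_n)$, with $D_n\ge d_n$, such that $\|(\pi_n(g)\oplus0)-\rho_n(g)\|_2\to0$ for all $g$.
- $\Gamma$ has *property (T;FD)* [LZ] if there are a nonempty finite set $S\subset\Gamma$ and $\kappa>0$ such that
$$\max_{s\in S}\|\rho(s)w-w\|\ge\kappa\|w\|\tag{1}$$
for every finite-dimensional unitary representation $\rho$ and every $w$ orthogonal to the invariant vectors.

In [DV], property (T;FD) is defined for finitely generated groups, as a spectral gap $\lambda$ for the normalized Laplacian. This gives (1) with $\kappa=\sqrt{2\lambda}$. We will not need $S$ to generate $\Gamma$.

The main theorem of [DV] is the following.

**Theorem 1** (Dogon–Vigdorovich [DV, Theorem 1.3]). *Let $\Gamma$ have property (T;FD), and let $1\to\mathbb Z\to G\to\Gamma\to1$ be a central extension such that $G$ has finite abelianization. If $\Gamma$ is flexibly stable, then $G/N\mathbb Z$ is not hyperlinear for some $N\ge1$.*

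### Previous work

Ioana, Spaas and Wiersma [ISW] obstructed stability using projective representations with nearly trivial cocycles. Building on this, Dogon [D] proved a version of Theorem 1 for groups with property (T), concluding that $G$ is not hyperlinear. These arguments apply (relative) property (T) to infinite-dimensional representations.

The passage to (T;FD) in [DV] reaches groups such as $\mathrm{SL}_2(\mathbb Z[1/p])$. Its proof occupies Sections 3 and 4 of that paper, and I know of no other. Non-hyperlinear groups have since been constructed by different methods [ALT], but hyperlinearity of the central extensions of $\mathrm{SL}_2(\mathbb Z[1/p])$ is still listed as open in [CF].

### What is new

The contribution of this note is a simpler proof. The proof in [DV] constructs approximate intertwiners between an asymptotically projective representation and a nearby representation. The errors are small only in $\|\cdot\|_2$, so the intertwiners must be kept bounded in operator norm, through changes of dimension and through a descent from a tensor product. This accounts for most of the work.

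We construct no approximate intertwiners. We keep only the limit of the trace pairing of the two sequences. This limit is exactly positive definite, and (T;FD) gives a scalar inequality that survives pointwise limits. The rigidity argument therefore takes place after all errors have vanished.

The argument needs no control of the dimensions $D_n$. Call a map $f:\Gamma\to M_d(\mathbb C)$ a *compression* if
$$f(g)=V^*\rho(g)V$$
for a unitary representation $\rho:\Gamma\to U(D)$ and an isometry $V:\mathbb C^d\to\mathbb C^D$. The group $\Gamma$ is *very flexibly stable* (cf. [BL, ES]) if for every asymptotic representation $\pi_n$ there are compressions $f_n$ with $\|\pi_n(g)-f_n(g)\|_2\to0$ for all $g$.

**Theorem 2.** *Let $z\in G$ be a central element of infinite order whose image in the abelianization of $G$ has finite order. Suppose that $\Gamma=G/\langle z\rangle$ has property (T;FD) and is very flexibly stable. Then there is an integer $K\ge1$ such that, for $N\ge1$, the group $G/\langle z^N\rangle$ is hyperlinear only if $N$ divides $K$.*

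Theorem 1 follows with $N=K+1$, because flexible stability implies very flexible stability. Indeed, the last $D_n-d_n$ columns of $(\pi_n(g)\oplus0)-\rho_n(g)$ are unit vectors, which forces $d_n/D_n\to1$. So we may take $f_n$ to be the upper left $d_n\times d_n$ corner of $\rho_n$.

**Credit.** The idea of twisting by a central character near $1$ comes from [ISW, D]. The idea of applying stability a second time, to $\pi_n\otimes\bar\pi_n$, comes from [DV]. Tensoring with the conjugate to remove a central character goes back at least to Serre's theorem on property (T) for central extensions [BHV, §1.7]. Lemma 3 below is an elementary case of an observation of Thom [T]. Lemma 4 is a standard convexity argument; compare [NPS, Lemma 1.1]. We prove both lemmas and assume none of these results.

## 2. Preliminaries

Fix $G$, $z$ and $\Gamma$ as in Theorem 2. We regard maps on $\Gamma$ as maps on $G$, and we lift $S$ to a finite subset of $G$. Compressions always come from representations of $\Gamma$, so they satisfy $f(z)=f(e)=1$.

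Write $a_n\approx b_n$ if $\|a_n-b_n\|_2\to0$. This implies $\tau(a_n)-\tau(b_n)\to0$. On sequences bounded in operator norm, $\approx$ respects sums, products, adjoints, entrywise conjugates and tensor products. Every asymptotic representation satisfies $\pi_n(e)\approx1$ and $\pi_n(g^{-1})\approx\pi_n(g)^*$.

For $\zeta$ in the unit circle $\mathbb T$, a **$\zeta$-model** is an asymptotic representation $\pi_n$ of $G$ with $\pi_n(z)\approx\zeta\cdot1$.

We use the two hypotheses on $\Gamma$ in the following forms.

**(A)** *For every $1$-model $\pi_n$ there are compressions $f_n$ with $\pi_n(g)\approx f_n(g)$ for all $g\in G$.*

Indeed, $\pi_n(z^kg)\approx\pi_n(g)$ for all $k$ and $g$. So composing $\pi_n$ with a set-theoretic section $\Gamma\to G$ gives an asymptotic representation of $\Gamma$ that agrees with $\pi_n$ up to $\approx$. Apply stability to it.

**(B)** *Let $\psi(g)=\langle\rho(g)v,v\rangle$, where $\rho$ is a finite-dimensional unitary representation of $\Gamma$ and $\|v\|=1$. Then*
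$$1-\operatorname{Re}\psi(g)\le\frac4{\kappa^2}\max_{s\in S}\bigl(1-\operatorname{Re}\psi(s)\bigr)\qquad\text{for all }g\in G.\tag{2}$$
*Hence (2) also holds for pointwise limits of such functions.*

Indeed, let $w$ be the component of $v$ orthogonal to the invariant vectors. By (1),
$$\|\rho(g)v-v\|\le2\|w\|\le\frac2\kappa\max_{s\in S}\|\rho(s)v-v\|.$$
Now square, and use $\|\rho(g)v-v\|^2=2(1-\operatorname{Re}\psi(g))$.

Hyperlinearity supplies models, by restriction to an approximate eigenspace of $z$.

**Lemma 3.** *If $G/\langle z^N\rangle$ is hyperlinear, then there is a $\zeta$-model for $\zeta=e^{2\pi i/N}$.*

*Proof.* Let $u_n$ witness hyperlinearity, so that $\operatorname{Re}\tau(u_n(z^k))\to0$ for $0<k<N$. Replacing $u_n$ by $u_n\oplus\bar u_n$, we may assume $\tau(u_n(z^k))\to0$ for these $k$.

In the group algebra of $G/\langle z^N\rangle$, the element $a=\frac1N\sum_{k=0}^{N-1}\zeta^{-k}z^k$ is a central self-adjoint idempotent with $za=\zeta a$. Hence the matrices $a_n=\frac1N\sum_{k=0}^{N-1}\zeta^{-k}u_n(z^k)$ satisfy
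$$a_n\approx a_n^*\approx a_n^2,\qquad u_n(g)a_n\approx a_nu_n(g),\qquad u_n(z)a_n\approx\zeta a_n,\qquad\tau(a_n)\to\tfrac1N.$$
Round each eigenvalue $t$ of $(a_n+a_n^*)/2$ to a nearest point of $\{0,1\}$. This moves it by at most $2|t-t^2|$, so we obtain projections $p_n\approx a_n$. The matrices $b_n(g)=p_nu_n(g)p_n$ then satisfy
$$b_n(g)b_n(h)\approx b_n(gh),\qquad b_n(g)^*b_n(g)\approx p_n,\qquad b_n(z)\approx\zeta p_n.$$

Since $\tau(p_n)\to1/N>0$, these relations persist when we restrict to the range of $p_n$, for large $n$, and renormalize the trace. On that range, replace each singular value $t$ of $b_n(g)$ by $1$. This moves it by at most $|1-t^2|$, so we obtain unitaries $\pi_n(g)\approx b_n(g)$. They form a $\zeta$-model. ∎

**Lemma 4.** *Let $\varphi$ be a positive definite function on $G$ with $\varphi(e)=1$, $\varphi(z)=\zeta\in\mathbb T$, and $|\varphi(g)|^2\ge3/4$ for all $g$. Then $\zeta=\chi(z)$ for some homomorphism $\chi:G\to\mathbb T$.*

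*Proof.* By the GNS construction, $\varphi(g)=\langle\sigma(g)\xi,\xi\rangle$ for a unitary representation $\sigma$ with a cyclic unit vector $\xi$. Since $|\zeta|=1$, we have $\sigma(z)\xi=\zeta\xi$. As $z$ is central and $\xi$ is cyclic, $\sigma(z)=\zeta\cdot1$.

In the Hilbert space of Hilbert–Schmidt operators, take the closed convex hull of the projections onto the lines $\mathbb C\sigma(g)\xi$. It is invariant under conjugation by $\sigma(G)$, so its unique element $T$ of least norm commutes with $\sigma(G)$. Like each of these projections, $T$ satisfies the closed convex conditions
$$T\ge0,\qquad\|T\|_{\mathrm{HS}}\le1,\qquad\langle T\xi,\xi\rangle\ge\tfrac34.$$
Its largest eigenvalue is thus at least $3/4$, and it is simple because $2(3/4)^2>1$. The corresponding eigenspace is a $G$-invariant line, on which $G$ acts by the required $\chi$. ∎

## 3. Proof of Theorem 2

Put $\varepsilon=\kappa^2/32$.

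**Proposition 5.** *Let $\pi_n$ be a $\zeta$-model. Suppose there are compressions $f_n$ with $\|\pi_n(s)-f_n(s)\|_2\le\varepsilon$ for all $s\in S$ and all $n$. Then $\zeta=\chi(z)$ for some homomorphism $\chi:G\to\mathbb T$.*

*Proof.* After passing to a subsequence, the limit
$$\varphi(g)=\lim_n\tau\bigl(\pi_n(g)f_n(g)^*\bigr)$$
exists for all $g\in G$. We have $\varphi(e)=1$ and $\varphi(z)=\zeta$. We check the other two hypotheses of Lemma 4.

*The function $\varphi$ is positive definite.* Write $f_n(g)=V_n^*\rho_n(g)V_n$ and put $X_n(g)=\pi_n(g)V_n^*\rho_n(g)^*$. Then
$$\tau\bigl(X_n(g)X_n(h)^*\bigr)=\tau\bigl(\pi_n(h)^*\pi_n(g)\,f_n(h^{-1}g)^*\bigr)\longrightarrow\varphi(h^{-1}g).$$
So the kernel $\varphi(h^{-1}g)$ is a pointwise limit of Gram matrices.

*We have $|\varphi|^2\ge3/4$ everywhere.* The sequence $\pi_n\otimes\bar\pi_n$ is a $1$-model. By (A), there are compressions $F_n$ with $\pi_n(g)\otimes\overline{\pi_n(g)}\approx F_n(g)$ for all $g$. The maps $F'_n=f_n\otimes\bar f_n$ are also compressions. Since $|\tau(a)|^2=\tau(a\otimes\bar a)$,
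$$|\varphi(g)|^2=\lim_n\tau\bigl(F_n(g)F'_n(g)^*\bigr).$$

For any two compressions $F=W^*\alpha W$ and $F'=Y^*\beta Y$ with values in $M_r(\mathbb C)$, expanding in the standard basis gives
$$\tau\bigl(F(g)F'(g)^*\bigr)=\bigl\langle(\alpha\otimes\bar\beta)(g)v,v\bigr\rangle,\qquad v=\frac1{\sqrt r}\sum_{i=1}^rWe_i\otimes\overline{Ye_i},$$
and $v$ is a unit vector. By (B), the function $|\varphi|^2$ therefore satisfies (2).

For $s\in S$, Cauchy–Schwarz gives $|1-\varphi(s)|\le\varepsilon$, hence $1-|\varphi(s)|^2\le2\varepsilon$. Thus
$$1-|\varphi(g)|^2\le\frac4{\kappa^2}\cdot2\varepsilon=\frac14\qquad\text{for all }g\in G.$$
Lemma 4 now applies. ∎

*Proof of Theorem 2.* Let $E$ be the set of $\zeta\in\mathbb T$ for which a $\zeta$-model exists. Taking tensor products and conjugates shows that $E$ is a subgroup of $\mathbb T$. It suffices to show that $E$ is finite, since Lemma 3 then gives the theorem with $K=|E|$.

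Suppose $E$ is infinite. Then there are $\zeta_k\in E\setminus\{1\}$ with $\zeta_k\to1$. Let $m$ be the order of $z$ in the abelianization of $G$. Discarding finitely many $k$, we may assume $\zeta_k^m\ne1$. Then no homomorphism $G\to\mathbb T$ sends $z$ to $\zeta_k$.

Call a map $\theta:G\to U(d)$ *far* if $\max_{s\in S}\|\theta(s)-f(s)\|_2>\varepsilon$ for every compression $f$ with values in $M_d(\mathbb C)$. By Proposition 5, applied to subsequences, all but finitely many terms of any $\zeta_k$-model are far.

Let $B_1\subset B_2\subset\cdots$ be finite sets with union $G$. For each $k$, choose a far term $\theta_k$ of a $\zeta_k$-model, late enough that
$$\|\theta_k(z)-\zeta_k\cdot1\|_2\le\tfrac1k,\qquad\|\theta_k(gh)-\theta_k(g)\theta_k(h)\|_2\le\tfrac1k\quad(g,h\in B_k).$$
Then $(\theta_k)$ is a $1$-model all of whose terms are far. This contradicts (A). ∎

## 4. Remarks

**Comparison with the original proof.** The table shows what becomes of each ingredient of the proof in [DV].

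| Ingredient in [DV] | Here |
|---|---|
| Local rigidity of exact and asymptotic representations, with norm-bounded intertwiners and changes of corner (Section 3) | Inequality (2) |
| A Connes-type lemma via the Powers–Størmer inequality, and its bimodule version with operator-norm control (Lemma 4.2, Corollary 4.3) | Lemma 4, which has no error terms |
| Rigidity of asymptotically projective representations (Theorem 4.5) | Proposition 5 |
| Twisted group von Neumann algebras, tracial ultraproducts and Thom's criterion (Theorem 4.7, Lemma 4.8) | Lemma 3 and one diagonal sequence |
| Change of coefficients in $H^2$ (Proposition 4.9) | The identity $\chi(z)^m=1$ |
| Closure of hyperlinearity under projective limits | Not needed |

**Other classes of representations.** The proof uses only that the representations allowed in compressions satisfy (1) with fixed $S$ and $\kappa$, and form a class closed under tensor products and conjugation. It applies verbatim to any such class. So Theorem 2 holds with property $(\tau)$ in place of (T;FD), if the compressions in the stability hypothesis are required to come from representations with finite image. It also holds with property (T), if they are allowed to come from arbitrary unitary representations; compare [D].
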